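\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\title[$\gamma$-nonnegativity in all Coxeter groups]
{Descents, length, and $\gamma$-nonnegativity\\ in all Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
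Let $W$ be a Coxeter group of finite rank $d$, and let $h(t;q)$ be the normalized generating function for its ascents, weighted by length. For an irreducible affine Weyl group at $q=1$, this is a multiple of the $h$-polynomial of the reduced Steinberg torus, whose $\gamma$-vector Dilks, Petersen and Stembridge showed to be nonnegative. We prove that for every $W$ and every real $q\ge1$, the expansion of $h(t;q)$ in the functions $t^k(1+t)^{d-2k}$, $k\ge0$, has nonnegative coefficients, and that this fails whenever $0<q<1$. The same holds after twisting by a diagram automorphism, so the result applies to compact quotients of Bruhat--Tits buildings. The proof is case-free. It expresses reciprocals of Poincar\'e polynomials as Gaussian probabilities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
A \emph{descent} of an element $w$ of a Coxeter group $W$ is a simple reflection $s$ such that $\ell(ws)<\ell(w)$. If $W$ is finite of rank $d$, then counting its elements by descents yields the $W$-Eulerian polynomial. This polynomial is symmetric, so it has an expansion
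\begin{equation}\label{eq:gam}
\sum_{k}\gamma_k\,t^k(1+t)^{d-2k}
\end{equation}
with $0\le k\le d/2$. The coefficients $\gamma_k$ are nonnegative. See Foata and Sch\"utzenberger~\cite{FS} for the symmetric groups and Stembridge~\cite{Stem} for the general case.

Dilks, Petersen and Stembridge~\cite{DPS} found an affine counterpart. They divided the Coxeter complex of an irreducible affine Weyl group by the translation lattice and discarded the empty face. The $h$-polynomial of the resulting \emph{reduced Steinberg torus} counts affine descents, and its $\gamma$-vector is nonnegative \cite[Theorems 3.1 and 4.2]{DPS}. Their proof of the second fact goes through the classification, and they asked for a case-free argument.

Both families of polynomials have since been shown to have only real roots, which implies $\gamma$-nonnegativity. The last cases were settled by Savage and Visontai~\cite{SV} and by Yang and Zhang~\cite{YZ}, again type by type. More recently, Choi~\cite{Choi} proved the conjecture of Gal~\cite{Gal} that all flag homology spheres have nonnegative $\gamma$-vectors; this covers the finite Coxeter complexes uniformly. All of these $\gamma$-nonnegativity results concern symmetric polynomials.

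Here we remove every restriction on the group, and we weight its elements by length. For a Coxeter group of rank $d$, set
\[
h(t;q):=\sum_{J}\frac{(1-t)^{|J|}\,t^{d-|J|}}{W_J(q)},
\]
where $W_J$ runs over the finite standard parabolic subgroups and $W_J(q)=\sum_{w\in W_J}q^{\ell(w)}$. Up to a constant factor, this is $\sum_w q^{-\ell(w)}t^{d-\des(w)}$ whenever that sum converges. At $q=1$ it is a multiple of the Eulerian polynomial if $W$ is finite, and of the affine Eulerian polynomial if $W$ is irreducible affine.

In general $h(t;q)$ is not symmetric, and it may have negative coefficients. It still has a unique expansion~\eqref{eq:gam} as a formal power series, if we let $k$ run over all nonnegative integers. Our main result (Theorem~\ref{thm:main}) is that \emph{for every Coxeter group of finite positive rank and every real $q>0$, all of these $\gamma_k$ are nonnegative if and only if $q\ge1$}. The theorem also allows a twist by a diagram automorphism, as in the work of Steinberg~\cite{Stein}. The affine case with $q=1$ is the theorem of Dilks, Petersen and Stembridge, which thus receives a case-free proof. Real-rootedness does not extend to this generality (Remark~\ref{rmk:sharp}).

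The proof has two parts. The first is a positivity theorem for the orthant probabilities of negatively correlated Gaussian vectors, stated so that the ``covariance matrix'' may be indefinite. Its basic tool is the differentiation formula of Plackett~\cite{Plackett}, the Gaussian form of Schl\"afli's formula, which also underlies Slepian's inequality~\cite{Slepian}. The second part identifies $1/W_J(q)$ as the probability that a certain Brownian path stays in a chamber of $W_J$. This uses the reflection principle~\cite{BBO,Grabiner}. It is a probabilistic form of the known connection between the Dirichlet spectrum of a chamber and the alternating polynomials~\cite{BB}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the twisted polynomials, interprets them in terms of descents and buildings, and introduces $\gamma$-series. In Section~\ref{sec:main} we state the main theorem and discuss its consequences and its sharpness. The Gaussian positivity theorem is proved in Section~\ref{sec:gauss}. Section~\ref{sec:brown} contains the formula for $1/W_J(q)$ and completes the proof.

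\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter systems and automorphisms}
Our reference for Coxeter groups is~\cite{Hum}. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m(s,s')$ be the order of $ss'$. The \emph{Gram matrix} $G$ has entries $-\cos(\pi/m(s,s'))$, read as $-1$ if $m(s,s')=\infty$. Writing $1$ for an identity matrix, we note that $1-G$ has nonnegative entries. A subset of $S$ generates a finite group if and only if the corresponding principal submatrix of $G$ is positive definite \cite[\S6.4]{Hum}.

Fix a permutation $\sigma$ of $S$ that preserves the numbers $m(s,s')$. It extends to a length-preserving automorphism of $W$, and we let $W^\sigma$ denote the fixed subgroup. Let $O_1,\dots,O_d$ be those $\sigma$-orbits in $S$ that generate finite subgroups. On a first reading one may take $\sigma=1$, so that the $O_j$ are simply the elements of $S$.

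For $J\subseteq[d]:=\{1,\dots,d\}$, let $S_J:=\bigcup_{j\in J}O_j$, and let $W_J$ be the subgroup generated by $S_J$. We call $J$ \emph{spherical} if $W_J$ is finite. In that case we put
\[
W_J^\sigma(q):=\sum_{w\in W_J\cap W^\sigma}q^{\ell(w)}.
\]
The longest element $w_J$ of $W_J$ is fixed by $\sigma$, and multiplication by $w_J$ reverses lengths in $W_J$. Hence
\begin{equation}\label{eq:recip}
W_J^\sigma(q)=q^{\ell(w_J)}\,W_J^\sigma(1/q).
\end{equation}

\subsection{Descents and length}
For real $q>0$, we define
\begin{equation}\label{eq:hdef}
h(t;q):=\sum_{J\text{ spherical}}\frac{(1-t)^{|J|}\,t^{d-|J|}}{W^\sigma_J(q)}.
\end{equation}
The descents of an element $w\in W^\sigma$ form a $\sigma$-stable set that generates a finite group. This set is therefore $S_{\Des(w)}$ for some spherical $\Des(w)\subseteq[d]$, and we let $\des(w):=|\Des(w)|$. The following is standard; compare Reiner~\cite{Reiner} for $\sigma=1$.

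\begin{prp}\label{prp:des}
Let $r=1/q$. If $W^\sigma(r):=\sum_{w\in W^\sigma}r^{\ell(w)}$ converges, then
\[
\sum_{w\in W^\sigma}r^{\ell(w)}t^{d-\des(w)}=W^\sigma(r)\,h(t;q).
\]
If $W$ is finite, then also $\sum_{w\in W^\sigma}q^{\ell(w)}t^{\des(w)}=W^\sigma(q)\,h(t;q)$.
\end{prp}

\begin{proof}
Let $J$ be spherical. Each $w\in W$ factors uniquely as $w'w''$, with $w'$ the shortest element of $wW_J$ and $w''\in W_J$, and the lengths add. By uniqueness, $w$ is fixed by $\sigma$ if and only if both factors are. Moreover, $J\subseteq\Des(w)$ if and only if $w''=w_J$. So by~\eqref{eq:recip}, the sum of $r^{\ell(w)}$ over all $w\in W^\sigma$ with $J\subseteq\Des(w)$ is $W^\sigma(r)/W_J^\sigma(q)$. The first identity now follows from
\[
t^{d-\des(w)}=\sum_{J\subseteq\Des(w)}(1-t)^{|J|}t^{d-|J|}.
\]
For the second, multiply $w$ on the left by the longest element of $W$.
\end{proof}

\subsection{Reduced quotients of buildings}\label{sec:build}
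Let $\Delta$ be a building with type set $[d]$. Suppose that its finite residues are exactly those of spherical type, and that a residue of spherical type $J$ contains $W_J^\sigma(q)$ chambers. With $\sigma=1$, this holds for the Coxeter complex ($q=1$), and for any building of type $(W,S)$ with $q+1$ chambers on each panel. With $\sigma$ induced by the Frobenius map, it holds for the buildings of the finite groups of Lie type~\cite{Stein} and for the Bruhat--Tits buildings of absolutely almost simple groups over nonarchimedean local fields~\cite{Tits}.

Let $\Gamma$ be a group of type-preserving automorphisms of $\Delta$ that acts freely on the finite residues and has $c<\infty$ orbits on chambers. The \emph{reduced quotient} is the set of $\Gamma$-orbits of those simplices whose residues are finite. For spherical $J$, it has $c/W_J^\sigma(q)$ cells with color set $[d]\setminus J$. A cell with $k$ vertices contributes $t^k(1-t)^{d-k}$ to the $h$-polynomial, so the $h$-polynomial of the reduced quotient is $c\,h(t;q)$.

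If $\Delta$ is the Coxeter complex of an irreducible affine Weyl group and $\Gamma$ is the translation lattice, then only the empty simplex is discarded. We recover the reduced Steinberg torus, and $c\,h(t;1)$ is the affine Eulerian polynomial \cite[Theorem~3.1]{DPS}.

\subsection{$\gamma$-series}
With $d$ fixed, the \emph{$\gamma$-series} of a polynomial $h(t)$ of degree at most $d$ is the unique formal power series $\gamma(z)=\sum_{k\ge0}\gamma_kz^k$ such that
\[
h(t)=(1+t)^d\,\gamma\Bigl(\frac{t}{(1+t)^2}\Bigr)=\sum_{k\ge0}\gamma_k\,t^k(1+t)^{d-2k}.
\]
We call it \emph{nonnegative} if every $\gamma_k\ge0$. If $h(t)=t^dh(1/t)$, then $\gamma_k=0$ for $k>d/2$, and the remaining coefficients form the usual $\gamma$-vector.

Along with $z=t/(1+t)^2$, we use the variables
\[
y:=\frac{t}{1+t}=z+z^2+2z^3+5z^4+\cdots,\qquad
u:=\frac{1-t}{1+t}=1-2y=\sqrt{1-4z}.
\]
Since $z=y(1-y)$, we have $dy/dz=1/u$. Note that $1/u=\sum_k\binom{2k}{k}z^k$ has nonnegative coefficients.

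For any real numbers $p_J$ ($J\subseteq[d]$), the $\gamma$-series of $\sum_Jp_J(1-t)^{|J|}t^{d-|J|}$ is
\begin{equation}\label{eq:gamp}
\gamma=\sum_{J\subseteq[d]}p_J\,u^{|J|}y^{d-|J|}.
\end{equation}
Differentiating one factor at a time, we find
\begin{equation}\label{eq:der}
\frac{d\gamma}{dy}=\sum_{i=1}^d\ \sum_{J\subseteq[d]\setminus\{i\}}
\bigl(p_J-2p_{J\cup\{i\}}\bigr)\,u^{|J|}y^{d-1-|J|}.
\end{equation}

\begin{exm}
For $\widetilde A_2$ with $\sigma=1$, we have
\[
(1+q)(1+q+q^2)\,h(t;q)=3t+3(q^2+q-1)t^2+(q-1)^2(q+1)t^3.
\]
The $\gamma$-series of the right side is $3z+3(q-1)(q+2)zy+(q-1)^2(q+1)y^3$. At $q=1$ we obtain the affine Eulerian polynomial $3t+3t^2$.
\end{exm}

\begin{exm}
Take $\sigma=1$ and $q=1$. The compact hyperbolic group whose diagram is a path with labels $4,3,5$ has
\[
120\,h(t;1)=17t+86t^2+17t^3=17t(1+t)^2+52t^2.
\]
The group $PGL_2(\Z)$, with labels $3,\infty$, has $12\,h(t;1)=5t+8t^2-t^3$. Despite the negative coefficient, the $\gamma$-series of this polynomial is
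\[
6z-(1-4z)y=5z+3z^2+2z^3+3z^4+6z^5+14z^6+\cdots.
\]
\end{exm}

\section{Nonnegativity of the $\gamma$-series}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(W,S)$ be any Coxeter system with $S$ finite, let $\sigma$ be any diagram automorphism, and assume $d\ge1$. For real $q>0$, the $\gamma$-series of $h(t;q)$ is nonnegative if and only if $q\ge1$.
\end{thm}

The proof is given in Section~\ref{sec:brown}. Proposition~\ref{prp:des} and Section~\ref{sec:build} translate the theorem as follows.

\begin{cor}\label{cor:apps}
The following polynomials have nonnegative $\gamma$-series.
\begin{itemize}
\item[(a)] $\sum_{w\in W^\sigma}q^{\ell(w)}t^{\des(w)}$, for $W$ finite and $q\ge1$.
\item[(b)] $\sum_{w\in W^\sigma}r^{\ell(w)}t^{d-\des(w)}$, for any $W$ and any $0<r\le1$ such that $W^\sigma(r)$ converges. For affine Weyl groups, this includes all $0<r<1$.
\item[(c)] The $h$-polynomial of any reduced quotient of a building as in Section~\ref{sec:build}.
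\end{itemize}
\end{cor}

Part (c) covers the quotient of any Coxeter complex by a torsion-free subgroup of finite index. In particular, it contains Theorem~4.2 of~\cite{DPS}.

\begin{cor}
If $q\ge1$ and $h(t;q)=\sum_kh_kt^k$, then
\[
0\le\frac{h_{k-1}}{\binom d{k-1}}\le\frac{h_k}{\binom dk}\qquad(1\le k\le(d+1)/2).
\]
\end{cor}

\begin{proof}
For such $k$, we have $h_k=\gamma_k+\sum_{i<k}\gamma_i\binom{d-2i}{k-i}$ and $h_{k-1}=\sum_{i<k}\gamma_i\binom{d-2i}{k-1-i}$. The ratio of the two binomial coefficients is $(d-k+1-i)/(k-i)$, which is at least $(d-k+1)/k$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $\sigma=1$. The polynomial $h(t;q)$ is multiplicative for direct products. At $q=1$ it equals $(1+t)/2$ for the group of order two and $t$ for the infinite dihedral group. So each polynomial $t^k(1+t)^{d-2k}$ with $k\le d/2$ occurs up to a positive scalar. The symmetric polynomials $h(t;q)$ therefore satisfy no homogeneous linear inequalities beyond those implied by Theorem~\ref{thm:main}.

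Nor can the conclusion be replaced by real-rootedness. For the free product of $(\Z/2)^3$ and $\Z/2$, we have $h(t;q)=t^4\bigl((1+x)^3+x\bigr)$, where $x=(1-t)/((1+q)t)$. The cubic in $x$ has positive derivative, so $h(t;q)$ has nonreal roots for every $q>0$.
\end{rmk}

The twist produces unequal parameters $q^{\ell(w_{\{j\}})}$ on the generators of $W^\sigma$. Our method does not reach arbitrary unequal parameters, and we leave that case open.

\begin{quest}
Let $\sigma=1$, and choose parameters $q_s\ge1$ that agree on conjugate simple reflections. If $W_J(q)$ is replaced in~\eqref{eq:hdef} by the corresponding multiparameter Poincar\'e polynomial, is the $\gamma$-series still nonnegative?
\end{quest}

\section{Gaussian orthant probabilities}\label{sec:gauss}

\subsection{Admissible matrices}
Let $\Omega$ be a finite set, partitioned into nonempty blocks $\Omega_1,\dots,\Omega_d$. Given a real matrix $M$ indexed by $\Omega$ and sets $I,J\subseteq[d]$, let $M_{IJ}$ denote the submatrix whose rows lie in the blocks of $I$ and whose columns lie in the blocks of $J$. We write $M_J:=M_{JJ}$, and we omit the braces around singletons. All inequalities between vectors or matrices are entrywise.

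We say that $M$ is \emph{admissible} if $M=D-A$, where $D$ is block diagonal and positive definite, $A$ is symmetric, and
\[
A\ge0,\qquad D^{-1}A\ge0.
\]
We do not require $M$ to be positive semidefinite, and $A$ may have nonzero diagonal blocks. If $M$ is admissible, then so is each $M_J$.

When $M_J$ is positive definite, let $X=(X_j)_{j\in J}$ be a centered Gaussian vector with covariance $M_J$, where $X_j\in\R^{\Omega_j}$, and set $P_J(M):=\Prob(X>0)$. Otherwise, set $P_J(M):=0$. By convention, $P_\varnothing(M)=1$.

\begin{thm}\label{thm:gauss}
If $M$ is admissible, then $\sum_{J\subseteq[d]}P_J(M)(1-t)^{|J|}t^{d-|J|}$ has a nonnegative $\gamma$-series.
\end{thm}

We first check that admissibility survives conditioning.

\begin{lemma}\label{lem:schur}
Let $M$ be admissible.
\begin{itemize}
\item[(a)] If $M$ is positive semidefinite and singular, then $Mv=0$ for some nonzero $v\ge0$.
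\item[(b)] Suppose that $M_I$ is positive definite, and let $K=[d]\setminus I$. Then $R:=-M_I^{-1}M_{IK}\ge0$, and the Schur complement $M/I:=M_K+M_{KI}R$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $N:=D^{-1}A\ge0$ is similar to the symmetric matrix $D^{-1/2}AD^{-1/2}$. By the Perron--Frobenius theorem, its largest eigenvalue $\rho$ is its spectral radius and has an eigenvector $v\ge0$. Since $M=D^{1/2}(1-D^{-1/2}AD^{-1/2})D^{1/2}$, we see that $M$ is positive definite if and only if $\rho<1$, and is singular and positive semidefinite if and only if $\rho=1$. In the latter case $Mv=D(1-N)v=0$, which proves~(a).

For (b), the same argument applied to $M_I$ shows that $N_I$ has spectral radius less than~$1$. Hence
\[
R=(1-N_I)^{-1}N_{IK}=\sum_{k\ge0}N_I^kN_{IK}\ge0.
\]
Now $M/I=D_K-A'$, where $A':=A_K+A_{KI}R$. This matrix is symmetric because $M/I$ is, and both $A'$ and $D_K^{-1}A'=N_K+N_{KI}R$ are nonnegative.
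\end{proof}

We will use two standard facts in the setting of (b). For $J\subseteq K$, the matrix $M_{I\cup J}$ is positive definite if and only if $(M/I)_J$ is. When this holds, a centered Gaussian vector with covariance $M_{I\cup J}$ satisfies
\begin{equation}\label{eq:cond}
X_k=X'_k-(R^TX_I)_k\qquad(k\in J),
\end{equation}
where $X'$ is centered Gaussian with covariance $(M/I)_J$ and is independent of $X_I=(X_i)_{i\in I}$.

\subsection{Cutoffs and decoupling}
Equation~\eqref{eq:cond} shifts the orthant, so the induction requires a larger class of weights. A \emph{cutoff} on $\R^m$ is a smooth function $f:\R^m\to[0,1]$, with bounded first and second derivatives, that is nondecreasing in each coordinate and vanishes outside the open positive orthant. Its gradient is nonnegative and vanishes outside the closed positive orthant. If $f$ is a cutoff and $a\ge0$, then $x\mapsto f(x-a)$ is also a cutoff.

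Given cutoffs $f_j$ on $\R^{\Omega_j}$ for $j\in[d]$, define
\[
p_J=p_J(M,f):=\E\prod_{j\in J}f_j(X_j)
\]
if $M_J$ is positive definite, with $X$ as above, and $p_J:=0$ otherwise. Since $f_i(x)+f_i(-x)\le1$ and $X_i$ has a symmetric distribution, we have
\begin{equation}\label{eq:half}
p_i\le1/2\qquad(i\in[d]).
\end{equation}

The next lemma measures how far one block is from being independent of the others. It is important that the measures in it do not depend on $J$.

\begin{lemma}\label{lem:key}
Fix an admissible $M$, cutoffs $f$, and $i\in[d]$. For each $j\ne i$ there is a finite measure space $(\Lambda_{ij},\mu_{ij})$, together with admissible matrices $M^\lambda$ and cutoffs $f^\lambda$ $(\lambda\in\Lambda_{ij})$ on the blocks other than $i$ and $j$, such that
\begin{equation}\label{eq:key}
p_i\,p_J-p_{J\cup\{i\}}=\sum_{j\in J}\int_{\Lambda_{ij}}p_{J\setminus\{j\}}(M^\lambda,f^\lambda)\,d\mu_{ij}(\lambda)
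\end{equation}
for all $J\subseteq[d]\setminus\{i\}$.
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, let $M(\theta)$ be obtained from $M$ by multiplying the blocks $M_{ij}$ and $M_{ji}$ by $\theta$, for all $j\ne i$. It is admissible, because $D$ is block diagonal.

Fix $j\ne i$, and put $I=\{i,j\}$. The function
\[
g_j(x_i,x_j):=\nabla f_i(x_i)^TA_{ij}\nabla f_j(x_j)
\]
is bounded and nonnegative, and it vanishes unless $x=(x_i,x_j)\ge0$. Let $\Lambda_{ij}$ be the set of pairs $\lambda=(\theta,x)$ such that $M(\theta)_I$ is positive definite and $x\ge0$. Define
\[
d\mu_{ij}:=g_j(x)\,\varphi_\theta(x)\,dx\,d\theta,
\]
where $\varphi_\theta$ is the centered Gaussian density with covariance $M(\theta)_I$. This is a finite measure. Let $R$ be the matrix of Lemma~\ref{lem:schur}(b) for $M(\theta)$ and $I$, and set
\[
M^\lambda:=M(\theta)/I,\qquad f_k^\lambda(x'):=f_k\bigl(x'-(R^Tx)_k\bigr)\quad(k\notin I).
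\]
Then $M^\lambda$ is admissible, and the $f_k^\lambda$ are cutoffs since $R^Tx\ge0$.

Now fix $J$ and let $L=J\cup\{i\}$. For $j\in J$, the integrand in~\eqref{eq:key} vanishes at $\lambda=(\theta,x)$ unless $M(\theta)_L$ is positive definite. Thus if $M_i$ or $M_J$ is not positive definite, both sides of~\eqref{eq:key} are zero.

Otherwise, the values of $\theta$ for which $M(\theta)_L$ is positive definite form a relatively open subinterval of $[0,1]$ containing $0$. Let $\theta_0$ be its supremum. For $0\le\theta\le\theta_0$, let $X$ be centered Gaussian with the positive semidefinite covariance $M(\theta)_L$, and put
\[
F(\theta):=\E\prod_{k\in L}f_k(X_k).
\]
This function is continuous, and $F(0)=p_i\,p_J$ by independence.

We claim that $F(\theta_0)=p_L$. If $M_L$ is positive definite, then $\theta_0=1$ and this is clear. If not, then $p_L=0$ and $M(\theta_0)_L$ is singular. By Lemma~\ref{lem:schur}(a), some nontrivial nonnegative combination of the coordinates of $X$ is almost surely zero. The coordinates are then almost surely not all positive, so $F(\theta_0)=0$.

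For a nonsingular Gaussian density, differentiation with respect to the covariance of two distinct coordinates is the same as taking the mixed second derivative in those coordinates~\cite{Plackett}. Since the $(i,j)$ block of $dM(\theta)/d\theta$ is $-A_{ij}$, integration by parts gives
\[
-F'(\theta)=\sum_{j\in J}\E\Bigl[g_j(X_i,X_j)\prod_{k\in J\setminus\{j\}}f_k(X_k)\Bigr]
\qquad(0<\theta<\theta_0).
\]
In the term indexed by $j$, condition on $(X_i,X_j)=x\ge0$. By~\eqref{eq:cond}, the conditional expectation of the product is $p_{J\setminus\{j\}}(M^\lambda,f^\lambda)$, where $\lambda=(\theta,x)$. Integrating from $0$ to $\theta_0$ yields~\eqref{eq:key}, since larger values of $\theta$ contribute nothing to its right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\gamma(M,f)$ denote the series~\eqref{eq:gamp} formed from the numbers $p_J(M,f)$. We show by induction on $d$ that it is nonnegative for all admissible $M$ and all cutoffs $f$. For $d=0$ it equals $1$.

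For $d\ge1$, its constant term is $p_{[d]}\ge0$. In~\eqref{eq:der}, write
\[
p_J-2p_{J\cup\{i\}}=(1-2p_i)\,p_J+2\bigl(p_i\,p_J-p_{J\cup\{i\}}\bigr),
\]
and apply Lemma~\ref{lem:key} to the last term. For fixed $i\ne j$, the sets $J\setminus\{j\}$ with $j\in J$ run over all subsets of $[d]\setminus\{i,j\}$, and
\[
u^{|J|}y^{d-1-|J|}=u\cdot u^{|J\setminus\{j\}|}\,y^{d-2-|J\setminus\{j\}|}.
\]
Multiplying by $dy/dz=1/u$, we obtain
\[
\frac{d}{dz}\gamma(M,f)=\frac1u\sum_{i}(1-2p_i)\,\gamma(M_{[d]\setminus\{i\}},f)
+2\sum_{i}\sum_{j\ne i}\int_{\Lambda_{ij}}\gamma(M^\lambda,f^\lambda)\,d\mu_{ij}(\lambda),
\]
where the integrals are taken coefficientwise. The $\gamma$-series on the right involve $d-1$ or $d-2$ blocks, so they are nonnegative. The series $1/u$ is nonnegative, and $1-2p_i\ge0$ by~\eqref{eq:half}. This completes the induction.

Finally, choose a smooth nondecreasing function $\psi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and take $f_j(x)=\prod_{\omega\in\Omega_j}\psi(x_\omega/\varepsilon)$. Then $p_J\to P_J(M)$ as $\varepsilon\to0$. Each coefficient of~\eqref{eq:gamp} is a fixed linear combination of the $p_J$, so nonnegativity passes to the limit.
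\end{proof}

\begin{rmk}
The theorem of Dilks, Petersen and Stembridge already follows from the case of singleton blocks. Let $\beta_1,\dots,\beta_d$ be nonzero Euclidean vectors with pairwise nonpositive inner products, and let $\xi$ be a standard Gaussian vector. The Gram matrix of the $\beta_i$ is admissible, with $D$ its diagonal part. By Lemma~\ref{lem:schur}(a), the polynomial in Theorem~\ref{thm:gauss} is
\[
\E\,t^{|\{i\,:\,\br{\beta_i,\xi}<0\}|},
\]
and it is symmetric because $\xi$ and $-\xi$ have the same distribution. Now take the simple roots and the lowest root of an irreducible root system. As $\xi$ is equally likely to lie in each chamber, we get the affine Eulerian polynomial divided by the order of the finite Weyl group. The same argument applies to the ``fake'' affine Eulerian polynomials of $H_3$ and $H_4$ in~\cite{DPS}.

More generally, Theorem~\ref{thm:gauss} applies to the Gram matrix of any spherical, Euclidean or hyperbolic simplex with no obtuse dihedral angle. The $P_J$ are then its solid angles. Angle analogues of the $h$-vector have been studied by Camenga~\cite{Camenga} and Manecke~\cite{Manecke}.
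\end{rmk}

\section{Poincar\'e polynomials and Brownian motion}\label{sec:brown}

\subsection{A formula for $1/W_J^\sigma(q)$}
Fix a nonempty spherical set $J$. Let $V$ be the reflection representation of $W_J$, of dimension $n$, with unit simple roots $\alpha_s$ ($s\in S_J$) and open fundamental chamber
\[
C=\{x\in V:\br{\alpha_s,x}>0\text{ for all }s\in S_J\}.
\]
The rule $\alpha_s\mapsto\alpha_{\sigma(s)}$ defines an isometry of $V$, also denoted $\sigma$, that preserves $C$ and normalizes $W_J$. Let $\varphi$ be the standard Gaussian density on $V$, and let $\sgn(w)=(-1)^{\ell(w)}$.

We need two classical results. The first is the \emph{reflection principle} (see~\cite{BBO,Grabiner}): a Brownian bridge of duration $1$ from $x\in C$ to $x'\in C$ stays in $C$ with probability
\begin{equation}\label{eq:refl}
\sum_{w\in W_J}\sgn(w)\,\frac{\varphi(x'-wx)}{\varphi(x'-x)}.
\end{equation}
For the second, choose homogeneous basic invariants of $W_J$ in the symmetric algebra of $V$ that are eigenvectors of $\sigma^{-1}$, with degrees $k_1,\dots,k_n$ and eigenvalues $\varepsilon_1,\dots,\varepsilon_n$. Steinberg's formula \cite[Theorem~2.1]{Stein}, applied to $\sigma^{-1}$, states that
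\begin{equation}\label{eq:stein}
W_J^\sigma(r)=\frac{\prod_{i=1}^n(1-\varepsilon_ir^{k_i})}{\det(1-r\sigma^{-1})}.
\end{equation}
For $\sigma=1$ this is the usual factorization of the Poincar\'e polynomial.

\begin{prp}\label{prp:brown}
Let $q>1$, let $B$ be a standard Brownian motion in $V$ started at $0$, and set
\[
Y(\tau):=B(\tau)+(q\sigma-1)^{-1}B(1)\qquad(0\le\tau\le1).
\]
Then $\Prob\bigl(Y(\tau)\in C\text{ for all }\tau\in[0,1]\bigr)=1/W_J^\sigma(q)$. The same is true with $C$ replaced by its closure.
\end{prp}

\begin{proof}
The point $x=Y(0)$ has density $|\det(q\sigma-1)|\,\varphi(q\sigma x-x)$. Given $x$, the path $Y$ is a Brownian bridge from $x$ to $q\sigma x$. Almost surely $x$ lies on no wall. For $x\in C$, each $\br{\alpha_s,Y}$ is a one-dimensional bridge with positive endpoints, so its minimum is almost surely nonzero. Hence the open and closed chambers give the same probability.

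By~\eqref{eq:refl}, this probability is $|\det(q\sigma-1)|\int_CH(x)\,dx$, where
\[
H(x):=\sum_{w\in W_J}\sgn(w)\,\varphi\bigl((q\sigma-w)x\bigr).
\]
The function $H$ is $W_J$-invariant. Indeed, if $v\in W_J$ and $v'=\sigma v\sigma^{-1}$, then $(q\sigma-w)v=v'(q\sigma-v'^{-1}wv)$ and $\sgn(v')=\sgn(v)$. We may therefore integrate over all of $V$ and divide by $|W_J|$. With $r=1/q$, the probability becomes
\[
\det(1-r\sigma^{-1})\cdot\frac1{|W_J|}\sum_{w\in W_J}\frac{\sgn(w)}{\det(1-r\sigma^{-1}w)}.
\]
Now $1/\det(1-rg)$ is the graded trace of a linear map $g$ on the symmetric algebra of $V$. So the average above is the graded trace of $\sigma^{-1}$ on the alternating elements. These are the products of invariants with the product of the positive roots \cite[\S3.13]{Hum}, and the latter has degree $\ell(w_J)$ and is fixed by $\sigma$. The average thus equals $r^{\ell(w_J)}/\prod_i(1-\varepsilon_ir^{k_i})$. By~\eqref{eq:stein} and~\eqref{eq:recip}, the probability is
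\[
\frac{r^{\ell(w_J)}}{W_J^\sigma(r)}=\frac1{W_J^\sigma(q)}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
When $W$ is infinite, the paths $Y$ for the various spherical $J$ need not be projections of a single process. Their covariances do fit into a single admissible matrix, however, and this is all that Theorem~\ref{thm:gauss} requires.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orbits that generate infinite groups play no role in~\eqref{eq:hdef}, so we may assume that $S=S_{[d]}$.

Suppose first that $q>1$. Regard $\sigma$ as a permutation matrix on $\R^S$; it commutes with $G$. Define
\[
Q:=(q\sigma-1)^{-1}=\sum_{k\ge1}q^{-k}\sigma^{-k},\qquad
K(\tau,\tau'):=\min(\tau,\tau')\,1+\tau Q^T+\tau'Q+QQ^T.
\]
These matrices are nonnegative, commute with $G$, and are block diagonal with respect to the orbits $O_j$. If $b$ is a Brownian motion in $\R^S$ with identity covariance, then $K$ is the covariance kernel of $b(\tau)+Qb(1)$.

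Fix $m\ge1$, and let $T=\{k/2^m:0\le k<2^m\}$. Put $\Omega=S\times T$, with blocks $\Omega_j=O_j\times T$, and let $D$ be the matrix $(K(\tau,\tau'))_{\tau,\tau'\in T}$. It is nonnegative and block diagonal. It is also positive definite: since $0\in T$ and $Q$ is invertible, the vectors $b(\tau)+Qb(1)$ for $\tau\in T$ are an invertible linear image of the vectors $b(k/2^m)$ for $1\le k\le2^m$.

Let $\widehat G$ be the matrix on $\R^\Omega$ that acts as $G$ on each copy of $\R^S$. It is symmetric and commutes with $D$. Set
\[
M:=D\widehat G=D-A,\qquad A:=D(1-\widehat G).
\]
Then $A$ is symmetric, $D^{-1}A=1-\widehat G\ge0$, and hence $A\ge0$. So $M$ is admissible.

For $J\subseteq[d]$, the matrix $M_J=D_J\widehat G_J$ is a product of commuting symmetric matrices, the first of which is positive definite. Therefore $M_J$ is positive definite if and only if $\widehat G_J$ is, that is, if and only if $J$ is spherical.

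Let $J$ be spherical and nonempty. The map $x\mapsto(\br{\alpha_s,x})_{s\in S_J}$ intertwines the two actions of $\sigma$. It carries $B$ to a Brownian motion whose covariance is the restriction of $G$ to $S_J$. It follows that the variables $\br{\alpha_s,Y(\tau)}$, for $s\in S_J$ and $\tau\in T$, have covariance $M_J$. Thus
\[
P_J(M)=\Prob\bigl(Y(\tau)\in C\text{ for all }\tau\in T\bigr).
\]
As $m\to\infty$, these events decrease. Since $Y$ is continuous, their intersection lies between the two events in Proposition~\ref{prp:brown}. Hence $P_J(M)\to1/W_J^\sigma(q)$.

The polynomials of Theorem~\ref{thm:gauss} therefore converge to $h(t;q)$, and so its $\gamma$-series is nonnegative. Each coefficient of that series is continuous in $q$, so the same holds at $q=1$.

Conversely, let $0<q<1$, and suppose that the $\gamma$-series is nonnegative. Being a polynomial in $y$, it converges for $|z|<1/4$. It is then nondecreasing on $0\le z<1/4$, so $d\gamma/dy\ge0$ for $0\le y\le1/2$. At $y=1/2$ we have $u=0$, and~\eqref{eq:der} gives
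\[
\frac{d\gamma}{dy}=2^{1-d}\sum_{i=1}^d\Bigl(1-\frac{2}{W_{\{i\}}^\sigma(q)}\Bigr).
\]
A nontrivial $\sigma$-fixed element of $W_{\{i\}}$ has all of $O_i$ as descents, so it is the longest element. Thus $W_{\{i\}}^\sigma(q)=1+q^{\ell(w_{\{i\}})}<2$. The derivative is negative, a contradiction.
\end{proof}

\end{document}
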